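\documentclass[reqno, 12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\fa{\mathfrak{a}}
\def\fg{\mathfrak{g}}
\def\fu{\mathfrak{u}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\def\cox{\mathsf{h}}
\def\eps{\varepsilon}

\begin{document}

\title[Lyapunov spectra and Whittaker integrals]{Exact Lyapunov spectra on simple Lie groups and Whittaker integrals for loop groups}
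\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the diffusion on a simple Lie group driven by the cyclic element $e_1+\dots+e_r+ze_{-\theta}$ and by white noise in the Cartan subalgebra. For $SL_2$ its Lyapunov exponent is known to be a logarithmic derivative of a Bessel function. We compute the whole Lyapunov spectrum for every simple Lie group, every drift and every complex $z\neq0$. The exponent in each fundamental representation is given by the logarithmic derivative of an explicit Whittaker-type integral over a totally positive cell of the loop group. We also find the Furstenberg measures in the fundamental representations for $z$ outside a ray, and the Dyson singularity of the spectrum at $z=0$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The Lyapunov exponents of a product of independent random matrices exist under very weak assumptions, but they can rarely be computed. Kingman~\cite{Kin73} put the calculation of such limits first among the open problems of subadditive ergodic theory. Since the work of Dyson~\cite{Dys53}, most of the solved cases concern matrices of size two, see the survey~\cite{CTT13}. In higher rank the whole spectrum is known for rotationally invariant laws, starting with~\cite{New86}, and it was recently found for a multichannel Schr\"odinger operator with isotropic noise~\cite{Gra26}, see also~\cite{FL26}. To our knowledge, no model without rotational symmetry has been solved for a general simple Lie group.

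In this paper we solve such a model. Let $\fg$ be a split simple Lie algebra with Cartan subalgebra $\fa$, let $B$ be a Brownian motion in $\fa$, and let $\lambda\in\fa$. We consider the equation
\[
dg_\tau=(e_1+\dots+e_r+ze_{-\theta}+\lambda)\,g_\tau\,d\tau+\circ\,dB_\tau\,g_\tau .
\]
For $\mathfrak{sl}_2$ this is the transfer matrix of a diffusion in a Brownian potential. Its exponent was expressed through Bessel functions in~\cite{BCGL90}, see~\cite{CGG19} for a rigorous treatment. For $\mathfrak{sl}_n$ it is the O'Connell--Yor polymer~\cite{OY01} on a cylinder. There the top exponent is accessible through a known stationary measure, cf.~\cite{CGS24}. The sums of the leading exponents are related to non-crossing polymers, which have been studied in the continuum by the replica method~\cite{EK01,DL26}. For $z=0$ the process stays in a Borel subgroup, and it was related to Whittaker functions in all types in~\cite{BO11,Chh13}.

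We prove that for every $\fg$ and every $z\in\C^*$ the top exponent in the $k$-th fundamental representation is
\[
\gamma_k(z)=\omega_k(\lambda)-\frac{(\alpha_k,\alpha_k)}{2}\,\re\frac{q\,\cZ_k'(q)}{\cZ_k(q)},\qquad q=\pm z,
\]
where $\cZ_k$ is an explicit exponential integral with a Laurent polynomial phase. The numbers $\gamma_1,\dots,\gamma_r$ determine all exponents in all representations.

We do not look for the stationary measure on the flag variety itself. We let the diffusion act on a space of jets of flags in the spectral parameter, that is, on a space of Hecke modifications, where the stationary density can be read off from the Birkhoff factorization. This space, and the function that appears in the exponent, are those used by Heinloth, Ng\^o and Yun to construct Kloosterman sheaves~\cite{HNY13}. In suitable coordinates this function has the form of the potentials of Berenstein--Kazhdan~\cite{BK07} and Rietsch~\cite{Rie08}. For minuscule coweights the link between these objects is due to Lam and Templier~\cite{LT24}. Our positivity arguments use Lusztig's coordinates~\cite{Lus94} and a version of the twist map of~\cite{BZ97}. For each $k$, positivity alone covers only one real ray of values of $z$. We reach the other values by modifying at two complex conjugate points.

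\subsection*{Organization of the paper}
We take for granted the basic structure theory of loop groups, for which we refer to~\cite{Kum02}.

In Section~\ref{sec:diffusion} we define the diffusion and collect the general facts on random matrix products that we need.

In Section~\ref{sec:cell} we study a totally positive cell of the loop group and define the integrals $\cZ_k$. The two estimates on which the rest depends are Lemma~\ref{lem:quadratic} and Lemma~\ref{lem:proper}.

In Section~\ref{sec:hecke} we embed the cell in the space of Hecke modifications, and we compute how the potential and the volume form vary under the loop group.

In Section~\ref{sec:stationary} we find the stationary measure and the Furstenberg measure, see Theorem~\ref{thm:stationary} and Corollary~\ref{cor:furstenberg}.

In Section~\ref{sec:spectrum} we prove the formula for the spectrum, see Theorem~\ref{thm:main}. We then give examples and derive the behaviour at $z=0$, see Corollary~\ref{cor:dyson}. The questions that remain open are listed in Remark~\ref{rem:open}.

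\section{The diffusion}\label{sec:diffusion}

\subsection{Definition and basic structures}
Let $\fg$ be a split real simple Lie algebra of rank $r$ with Cartan subalgebra $\fa$. Fix a Chevalley basis $\{e_\alpha,h_i\}$, and put $e_i=e_{\alpha_i}$, $f_i=e_{-\alpha_i}$. We denote by $\theta$ the highest root, by $\rho$ the half sum of the positive roots, by $\omega_k$ the fundamental weights, and by $\cox$ the Coxeter number. The invariant form is normalized by $(\theta,\theta)=2$ and is used to identify $\fa$ with $\fa^*$. We put
\[
d_i=(e_i,f_i)=\frac{2}{(\alpha_i,\alpha_i)}\geq1,\qquad \Lambda(z)=e_1+\dots+e_r+ze_{-\theta}.
\]

Let $V_k$ be the complex irreducible representation with highest weight $\omega_k$ and highest weight vector $v_k$. Fix $\lambda\in\fa$, and let $B$ be a standard Brownian motion in $\fa$. For $z\in\C^*$ let $g_\tau=g_\tau(z)\in GL(V_k)$ be the solution of the Stratonovich equation
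\begin{equation}\label{eq:sde}
dg_\tau=(\Lambda(z)+\lambda)\,g_\tau\,d\tau+\circ\,dB_\tau\,g_\tau,\qquad g_0=1.
\end{equation}
Other positive coefficients of the $e_i$, and other strengths of the noise, reduce to this case by a conjugation and a change of time.

\subsection{The Lyapunov exponents}
The limit
\[
\gamma_k(z)=\lim_{\tau\to\infty}\frac1\tau\log\|g_\tau(z)\|_{V_k}
\]
exists almost surely and is not random. The \emph{Lyapunov vector} $\gamma(z)\in\fa$ is defined by $\omega_k(\gamma(z))=\gamma_k(z)$, $k=1,\dots,r$. The exponents in any representation are the values of its weights on $\gamma(z)$.

We use two classical results on products of independent invertible matrices with a finite logarithmic moment, see~\cite{FK83} and~\cite[Chapter 4]{BQ16}. If the support of the law acts irreducibly, then every nonzero vector grows at the top rate, and this rate is given by Furstenberg's integral formula with respect to any stationary measure on the projective space. If the semigroup generated by the support is moreover strongly irreducible and has a rank one operator among its rescaled limits, then the stationary measure is unique.

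\begin{lemma}\label{lem:general}
For $z\neq0$ and $0\neq v\in V_k$ we have $\tau^{-1}\log\|g_\tau v\|\to\gamma_k(z)$ almost surely along integer times. The induced process on $\PP(V_k)$ has a unique stationary measure. The function $\gamma_k$ is continuous on $\C^*$.
\end{lemma}

\begin{proof}
By the support theorem~\cite{SV72}, the support of $g_1$ contains $e^{(1-s)\Lambda(z)}e^Ye^{s\Lambda(z)}$ for all $Y\in\fa$ and $s\in[0,1]$. A closed group containing it therefore contains all $e^{-s\Lambda(z)}e^Ye^{s\Lambda(z)}$. Its Lie algebra contains $\fa$ and $[\fa,\Lambda(z)]$, hence all $e_i$ and $ze_{-\theta}$. This proves strong irreducibility. A rank one limit is obtained from $e^Ye^{\Lambda(z)}$ by sending $Y$ to infinity inside the dominant chamber.

If $z_n\to z$, then any weak limit of the stationary measures for $z_n$ is stationary for $z$, and the Furstenberg integrals converge. This gives the continuity.
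\end{proof}

\section{The positive cell}\label{sec:cell}

\subsection{The loop group}
Let $G\subset GL(\fg)$ be the adjoint group, with split torus $T$ and maximal unipotent subgroups $N^\pm$. We denote the loop variable by $\zeta$ and put
\begin{gather*}
I=\{g\in G(\R[\zeta]):g(0)\in TN^+\},\qquad U^+=\{g\in I:g(0)\in N^+\},\\
U^-=\{g\in G(\R[[\zeta^{-1}]]):g(\infty)\in N^-\}.
\end{gather*}
Then $\fg((\zeta^{-1}))=\fu^+\oplus\fa\oplus\fu^-$, where $\fu^\pm$ is the Lie algebra of $U^\pm$. Let $\langle Y,Y'\rangle$ be the constant term in $\zeta$ of $(Y,Y')$. The elements of $I$ act on $V_k[\zeta]$ up to constant scalars, and those of $U^+$ act canonically.

We add the generators $e_0=\zeta e_{-\theta}$, $f_0=\zeta^{-1}e_\theta$, $h_0=[e_0,f_0]$, and put $\alpha_0=\delta-\theta$, $d_0=1$. From now on the index $i$ runs over $0,\dots,r$, and $\Lambda=\sum_ie_i$. Affine roots and the affine Weyl group act on $\fa$ through their finite parts.

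Let $x_i(s)=e^{se_i}$, $y_i(s)=e^{sf_i}$ and $\bar s_i=x_i(-1)y_i(1)x_i(-1)$. Let $\chi_i\colon U^-\to\R$ be the character with $\chi_i(y_j(s))=\delta_{ij}s$. Its kernel is normalized by $T$ and by all $x_i(s)$. The elements $x_i(s)$ and $y_j(t)$ commute for $i\ne j$, and
\begin{align}
x_i(s)y_i(t)&=y_i\Big(\frac t{1+st}\Big)(1+st)^{h_i}x_i\Big(\frac s{1+st}\Big),\label{eq:gauss}\\
y_i(t)&=x_i(1/t)\,\bar s_i\,t^{h_i}x_i(1/t).\label{eq:bruhat}
\end{align}

\subsection{The Bruhat decomposition of positive products}
Fix $k\in\{1,\dots,r\}$ and $m\in\{1,2\}$. Let $\mu$ be the $k$-th fundamental coweight, and put $\ell=2\rho(\mu)$, $L=m\ell$. We write
\[
\zeta^{-m\mu}=\bar w\sigma,\qquad \bar w=\bar s_{i_1}\cdots\bar s_{i_L},
\]
where $w=s_{i_1}\cdots s_{i_L}$ is a reduced expression and $\sigma$ normalizes $I$ and $U^\pm$. The roots $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ are exactly the roots
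\begin{equation}\label{eq:inversions}
n\delta-\alpha,\qquad \alpha>0,\quad 1\leq n\leq m\,\alpha(\mu).
\end{equation}
They are the roots of the finite-dimensional unipotent group $\cN=U^+\cap\bar wU^-\bar w^{-1}$. The only one of them that $w^{-1}$ sends to a negative simple root is $m\delta-\alpha_k$. Hence $\beta_L=m\delta-\alpha_k$. The set~\eqref{eq:inversions} grows with $m$, so we may and do choose the word for $m=2$ to begin with the word for $m=1$.

Let $h^{(j)}$ be the coroot of the positive root $\alpha$ for which $\beta_j=n\delta-\alpha$. Notice that $\omega_k(h^{(j)})\geq1$. We put
\[
n(t)=y_{i_1}(t_1)\cdots y_{i_L}(t_L),\qquad S_{i,j}=\sum_{l\leq j,\ i_l=i}t_l,\qquad S_i=S_{i,L}=\chi_i(n(t)).
\]
Moving $x_i(s)$ to the right by~\eqref{eq:gauss}, we get $x_i(s)n(t)I=n(t')I$, where
\begin{equation}\label{eq:push}
t'_j=\frac{t_j}{(1+sS_{i,j-1})(1+sS_{i,j})}\ \text{ if } i_j=i,\qquad
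t'_j=t_j(1+sS_{i,j})^{-\alpha_{i_j}(h_i)}\ \text{ otherwise}.
\end{equation}
If $t$ is positive and $1+sS_i>0$, then $t'$ is positive.

\begin{lemma}\label{lem:bruhat}
For $t\in(\C^*)^L$ we have $n(t)=u\bar wb$, with $b$ in the complexification of $I$ and
\[
u=u(t)=x_{i_1}(p_1)\bar s_{i_1}\cdots x_{i_L}(p_L)\bar s_{i_L}\,\bar w^{-1}
\]
in the complexification of $\cN$. Here $p_j=\kappa_j/t_j+\kappa'_j$, where $\kappa_j$ is a Laurent monomial and $\kappa'_j$ is a Laurent polynomial in $t_1,\dots,t_{j-1}$. If $t$ is positive, then all $p_j$ are positive and
\begin{equation}\label{eq:b}
b=e^{A}x_{i_L}(c_L)\cdots x_{i_1}(c_1),\qquad c_j>0,\qquad wA=\sum_j\log t_j\;h^{(j)}.
\end{equation}
\end{lemma}

\begin{proof}
We add one factor at a time. Suppose that the first $j-1$ factors have been decomposed, with last term $b$, and let $i=i_j$. Write $b\,x_i(1/t_j)=x_i(p_j)b'$ with $\bar s_i^{-1}b'\bar s_i\in I$. Then $p_j$ has the stated form, with $\kappa_j$ the value of $\alpha_i$ on the torus part of $b$. By~\eqref{eq:bruhat},
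\[
b\,y_i(t_j)=x_i(p_j)\,\bar s_i\cdot(\bar s_i^{-1}b'\bar s_i)\,t_j^{h_i}x_i(1/t_j).
\]
Thus the torus part changes from $e^A$ to $e^{s_iA}t_j^{h_i}$, which gives the formula for $wA$.

For positive $t$ we perform the same step in another way. By induction $b$ has the form~\eqref{eq:b}. So~\eqref{eq:gauss} gives $b\,y_i(t_j)=y_i(t')b''$, with $t'>0$ and $b''$ of the same form as $b$. Applying~\eqref{eq:bruhat} to $y_i(t')$, we obtain $p_j=1/t'>0$ and one more positive factor on the left of $b''$. The two results agree by the uniqueness of the Bruhat decomposition.
\end{proof}

\subsection{A quadratic inequality}
Let $a(\zeta)=\sum_{n=1}^ma_n\zeta^n$ be the coefficient of $f_k$ in $\log u(t)$. This coefficient is additive on $\cN$. Hence $a_1=\pm p_\ell$, and $a_2=\pm p_{2\ell}$ if $m=2$.

It follows that $a_1$ is a Laurent polynomial in $t_1,\dots,t_\ell$, the same for $m=1$ and $m=2$, and that it has a constant sign $\eps_k$ for positive $t$. We put
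\[
R_k=\eps_ka_1=p_\ell .
\]
The root $\delta-\alpha_k$ has height $\cox-1$, so $R_k$ is homogeneous of degree $1-\cox$.

\begin{lemma}\label{lem:quadratic}
If $m=2$ and $t$ is positive, then $a_2<0$ and $a_1^2\leq S_k\,|a_2|$.
\end{lemma}

\begin{proof}
An element of $U^+$ that fixes $\bar wI$ lies in $\zeta^{-m\mu}I\zeta^{m\mu}$. It therefore preserves the line spanned by $v_k$ in $V_k[\zeta]/(\zeta^{m+1})$. So the line spanned by
\[
uv_k=v_k+a(\zeta)f_kv_k+\cdots
\]
depends $U^+$-equivariantly on the coset $u\bar wI=n(t)I$. Since $f_k^2v_k=0$, the element $x_k(s)$ replaces $a$ by $a/(1+sa)$ modulo $\zeta^3$. In particular it replaces $a_2$ by $a_2-sa_1^2$.

By~\eqref{eq:push} and Lemma~\ref{lem:bruhat}, this number does not vanish as long as $1+sS_k>0$. Since $a_1\neq0$, the range $s\geq0$ gives $a_2<0$, and the range $s<0$ gives the inequality.
\end{proof}

\subsection{Properness}

\begin{lemma}\label{lem:proper}
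There is a constant $C$ such that for all positive $t$ we have $\min_jt_j\geq C^{-1}K^{-C}$, where $K=1+\sum_jt_j+|a_m|$.
\end{lemma}

\begin{proof}
Let $g\mapsto g^\top$ be the anti-automorphism of $G(\R[\zeta^{\pm1}])$ that exchanges $e_i$ with $f_i$ and fixes $\fa$. We have $\bar w^\top=\bar w^{-1}$. Write $n=n(t)=u\bar wb$. By~\eqref{eq:b} we can apply Lemma~\ref{lem:bruhat} to $b^\top e^{-A}$. Transposing back, we get
\[
b=n_1e^{A_1}\bar w^{-1}u_1,\qquad u_1\in U^-\cap\bar wU^+\bar w^{-1},
\]
where $n_1$ is a product of $L$ factors $y_i(c)$ with positive parameters $c$. On the other hand,
\[
b=u'\bar w^{-1}n,\qquad u'=\bar w^{-1}u^{-1}\bar w\in U^-.
\]
Comparing the two decompositions, we find $A_1=0$ and
\[
n=n'u_1,\qquad n_1=u'\cdot\bar w^{-1}n'\bar w,\qquad n'\in U^-\cap\bar wU^-\bar w^{-1}.
\]
The first equality is the standard factorization of $U^-$ associated with $w$. Therefore $u_1$ and $n'$ depend polynomially on $t$.

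Apply $\chi=\sum_i\chi_i$ to the second equality. Among the roots $w^{-1}\beta_j$ only the last one is the negative of a simple root, so $|\chi(u')|=|a_m|$. Hence the sum $\chi(n_1)$ of the positive parameters of $n_1$ is bounded by a polynomial in $K$.

It follows that the matrices $b=n_1\bar w^{-1}u_1$ and $b^{-1}$ have coefficients bounded by a polynomial in $K$. At $\zeta=0$ their diagonal entries include the numbers $e^{\pm\alpha(A)}$ for all roots $\alpha$. Thus $|A|\leq C'(1+\log K)$ for some constant $C'$. Finally,
\[
\omega_k(wA)=\sum_j\omega_k(h^{(j)})\log t_j,
\]
where all coefficients are positive and $\log t_j\leq\log K$. This gives the lower bound for each $t_j$.
\end{proof}

\subsection{Definition of the integrals}
We use the notation
\[
t^\lambda=\prod_{j=1}^Lt_j^{(\lambda,h^{(j)})},\qquad \frac{dt}t=\prod_{j=1}^L\frac{dt_j}{t_j}.
\]

\begin{definition}\label{def:Z}
For $m=1$ and $q>0$ we put
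\begin{equation}\label{eq:Z}
\cZ_k(q)=\int_{\R_{>0}^\ell}t^\lambda\exp\Big(-\sum_{j=1}^\ell d_{i_j}t_j-d_k\,q\,R_k(t)\Big)\frac{dt}t .
\end{equation}
\end{definition}

The integral converges by Lemma~\ref{lem:proper}. After the substitution $t\mapsto q^{1/\cox}t$ it becomes a power of $q$ times a Laplace integral in $q^{1/\cox}$. So $\cZ_k$ continues analytically to the sector $|\arg q|<\cox\pi/2$. For $\cox=2$ it is given by a Bessel function, see Section~\ref{sec:examples}. In all cases $\cZ_k$ is thus holomorphic in a sector containing $|\arg q|\leq\pi$.

\section{Hecke modifications}\label{sec:hecke}

\subsection{The manifold \texorpdfstring{$X$}{X}}
Let $P(\zeta)$ be a real monic polynomial of degree $m$, with roots $z_1$ and, if $m=2$, $z_2$. We put
\[
D=(P/\zeta^m)^{-\mu}\in U^-,\qquad \Gamma=P^{-\mu}\sigma^{-1}=D\bar w,\qquad X=I\,\Gamma I/I\subset G(\R((\zeta^{-1})))/I .
\]
The elements of $I$ that are congruent to $1$ modulo $\zeta P^n$ act trivially on $X$ for large $n$. So $X$ is a homogeneous space of a finite-dimensional Lie group. The torus fixes $\Gamma I$, so $U^+$ acts transitively.

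For $x=gI\in X$ put $\fu_x=\Ad_g\fu^+$, and define
\[
\cT_x=\fu^+/(\fu^+\cap\fu_x),\qquad \cT'_x=\fu_x/(\fu^+\cap\fu_x).
\]
The first space is the tangent space to $X$ at $x$. At $x=\Gamma I$ these spaces have the bases
\begin{equation}\label{eq:bases}
\zeta^ne_{-\alpha}\quad(1\leq n\leq m\alpha(\mu)),\qquad\text{and}\qquad \zeta^nP^{-\alpha(\mu)}e_\alpha\quad(0\leq n<m\alpha(\mu)),
\end{equation}
where $\alpha$ runs over the positive roots. In particular, $\hat u\mapsto\hat u\,\Gamma I$ is an open embedding of $\cN$ in $X$.

Both $\fu^+$ and $\fu_x$ are isotropic, so the form $\langle\cdot,\cdot\rangle$ induces an $I$-invariant pairing of $\cT_x$ with $\cT'_x$. In the bases~\eqref{eq:bases} its matrix is triangular up to the order of the vectors, and its determinant is a nonzero constant independent of $P$.

An element $g\in U^+$ that fixes $\Gamma I$ has polynomial conjugate $P^\mu gP^{-\mu}$. Hence $g(z_1)$ preserves the line $\C v_k$, and we obtain an equivariant map
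\begin{equation}\label{eq:xi}
\xi\colon X\to\PP(V_k),\qquad g\,\Gamma I\mapsto[g(z_1)v_k].
\end{equation}

\subsection{The potential}
If a point $x\in X$ can be written as $MI$ with $M\in U^-$, then $M$ is unique, and we put
\[
W_i(x)=\chi_i(M),\qquad W=\sum_id_iW_i,\qquad H=\sum_iW_ih_i\in\fa .
\]

Let $Q\subset N^-$ be the subgroup with roots $-\alpha$, $\alpha(\mu)>0$. Consider the subalgebra
\[
\bigoplus_{\alpha(\mu)>0}\zeta^{m\alpha(\mu)}\,\R[[\zeta^{-1}]]\,e_{-\alpha}.
\]
It is nilpotent and stable under $\Ad_D$, and it is the direct sum of the Lie algebras of $Q(\R[[\zeta^{-1}]])$ and $\cN$. Hence for each $u\in\cN$ there are unique $\hat u\in\cN$ and $u_-\in Q(\R[[\zeta^{-1}]])$ such that
\begin{equation}\label{eq:hat}
D^{-1}\hat uD=u_-u .
\end{equation}
The maps $u\mapsto\hat u$ and $\hat u\mapsto u$ are polynomial, also in the coefficients of $P$.

We apply this to $u=u(t)$ and put $x(t)=\hat u(t)\,\Gamma I$. By Lemma~\ref{lem:bruhat}, the map $t\mapsto x(t)$ is a diffeomorphism of $\R_{>0}^L$ onto an open subset $\cC\subset X$. Let $\hat a(\zeta)$ be the coefficient of $f_k$ in $\log\hat u(t)$.

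\begin{lemma}\label{lem:potential}
We have
\begin{equation}\label{eq:birkhoff}
\hat u(t)\,\Gamma=Mb^{-1},\qquad M=D\,u_-\,n(t)\in U^-.
\end{equation}
On $\cC$ we have $W_i=S_i$ for $i\neq k$, and $W_k=S_k+E$, where
\[
E=z_1a_1\ \text{ if } m=1,\qquad E=(z_1+z_2)a_1-z_1z_2a_2\ \text{ if } m=2.
\]
Moreover, $\hat a(z_1)=z_1\,\partial E/\partial z_1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:hat}, $\hat u\,\Gamma=Du_-u\bar w=Du_-n(t)b^{-1}$. All $\chi_i$ vanish on $D$, and all except $\chi_k$ vanish on $u_-$. The coefficient of $f_k$ in~\eqref{eq:hat} shows that $a(\zeta)$ is the part of positive degree of $\zeta^m\hat a(\zeta)/P(\zeta)$, and that $E=\chi_k(u_-)$ is its constant term. For $m=1$ this gives $\hat a=a_1\zeta$. For $m=2$ it gives $\hat a=a_2\zeta^2+(a_1-(z_1+z_2)a_2)\zeta$. The formulas follow.
\end{proof}

An element $Y\in\fa\oplus\fu^+$ defines a vector field on $X$ by $YF(x)=\frac d{ds}F(e^{sY}x)|_{s=0}$. We denote by $\nabla$ and $\Delta$ the gradient and the Laplacian along $\fa$. We regard the element $A$ of~\eqref{eq:b} as a function on $\cC$.

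\begin{lemma}\label{lem:derivatives}
On $\cC$ we have
\[
\Lambda W=-\tfrac12|H|^2,\qquad \nabla W=-H,\qquad \Delta W=2\sum_iW_i .
\]
If $P(0)\neq0$, then $\Lambda A=-H$, and $YA=w^{-1}Y-Y$ for $Y\in\fa$.
\end{lemma}

\begin{proof}
The element $e^Y$, $Y\in\fa$, conjugates $M$. It therefore multiplies $W_i$ by $e^{-\alpha_i(Y)}$, which gives $\nabla W$ and $\Delta W$.

Along the flow of $\Lambda$, the element $M^{-1}\dot M$ is the $\fu^-$-component of $\Ad_{M^{-1}}\Lambda$. In the principal grading we have
\[
\Ad_{M^{-1}}\Lambda=\Lambda+H+F+\cdots,
\]
where the displayed terms have degrees $1$, $0$ and $-1$. So $\Lambda W=\langle\Lambda,F\rangle$. The invariance of the form gives $0=\langle\Lambda,\Lambda\rangle=2\langle\Lambda,F\rangle+|H|^2$.

Suppose that $P(0)\ne0$. Write $x=g\Gamma I$ with $g\in U^+$, and write $g\Gamma=Mb'$. The torus part of $b'(0)$ does not depend on $g$, because $U^+\cap\Gamma I\Gamma^{-1}\subset\Gamma U^+\Gamma^{-1}$. By~\eqref{eq:birkhoff} it is equal to $e^{-A}$ on $\cC$. By~\eqref{eq:gauss}, the action of $x_i(s)$ multiplies it by $(1+sW_i)^{h_i}$. Since $e^Yg\Gamma=(e^Yge^{-Y})\,\Gamma e^{w^{-1}Y}$, the action of $e^Y$ multiplies it by $e^{Y-w^{-1}Y}$.
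\end{proof}

\subsection{The volume form}

\begin{lemma}\label{lem:volume}
With respect to the measure $dt/t$ on $\cC$ we have $\dv e_i=-W_i$ for all $i$, and $\dv Y=0$ for $Y\in\fa$.
\end{lemma}

\begin{proof}
We construct a density $\nu$ with these divergences, and then show that it is proportional to $dt/t$.

Let $\pi$ be the projection onto $\fu^+$ along $\fa\oplus\fu^-$. It induces a map $\pi_x\colon\cT'_x\to\cT_x$. If $x=MI$, then $\fu_x$ is complementary to $\fa\oplus\fu^-$, so $\pi_x$ is invertible. Since $\cT'_x$ is dual to $\cT_x$, we have $\det\pi_x\in(\det\cT_x)^{\otimes2}$. Therefore $\nu=|\det\pi_x|^{-1/2}$ is a positive density on $\cC$. It is invariant under $\exp\fa$.

The pull-back of $\nu$ by $g=x_i(s)$ is obtained by replacing $\pi$ with $\pi'=\Ad_g^{-1}\pi\Ad_g$. If $Y$ has $\fa$-component $Y_0$ and $f_i$-coefficient $y$, then
\[
\pi'(Y)=\pi(Y)-\big(s\,\alpha_i(Y_0)+s^2y\big)e_i .
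\]
This is a perturbation of rank one. The element of $\fu_x$ that $\pi$ sends to $e_i$ is
\[
\Ad_Me_i=e_i-W_ih_i-W_i^2f_i+\cdots .
\]
Hence $\det\pi'_x=(1+sW_i)^2\det\pi_x$, that is,
\begin{equation}\label{eq:nu}
x_i(s)^*\nu=(1+sW_i)^{-1}\nu\qquad\text{for small } s.
\end{equation}

Now trivialize $\cT_x$ and $\cT'_x$ by applying $\Ad_{\hat u}$ to the bases~\eqref{eq:bases}. Then $\det\pi_x$ becomes a Laurent polynomial in $t$ whose coefficients are polynomials in the coefficients of $P$. The factorization~\eqref{eq:birkhoff} holds for all $t\in(\C^*)^L$ and all complex monic $P$. So this Laurent polynomial has no zeros there, and it is a monomial in $t$ independent of $P$. By Lemma~\ref{lem:bruhat}, the Haar measure of $\cN$ in the coordinate $\hat u$ is a monomial multiple of $dt/t$, also independent of $P$. Thus $\nu=c\prod_jt_j^{\kappa_j}\,dt/t$, with exponents $\kappa_j$ that do not depend on $P$.

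To find the exponents we take $P=\zeta^m$. Then $x(t)=n(t)I$ and $W_i=S_i$, and $x_i(s)$ acts by~\eqref{eq:push}. This map is triangular, and its Jacobian with respect to $dt/t$ is
\[
\prod_{j:\,i_j=i}\frac{1+sS_{i,j-1}}{1+sS_{i,j}}=\frac1{1+sS_i}.
\]
Comparing with~\eqref{eq:nu}, we see that all $e_i$ annihilate $\prod_jt_j^{\kappa_j}$. They generate $\fu^+$, which spans the tangent spaces. So all $\kappa_j$ vanish.
\end{proof}

\section{The stationary measure}\label{sec:stationary}

\subsection{Admissible polynomials}

\begin{definition}
We call $P$ \emph{admissible} if all its roots lie on the ray $\eps_k\R_{>0}$, or if $m=2$ and its roots are not real.
\end{definition}

For admissible $P$ there is a constant $c>0$ such that on $\cC$
\begin{equation}\label{eq:lower}
W_k\geq c\,(S_k+|a_m|).
\end{equation}
For real roots this follows from the signs of $a_1$ and $a_2$. For conjugate roots write $|z_1+z_2|=2\vartheta|z_1|$ with $\vartheta<1$. By Lemma~\ref{lem:quadratic},
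\[
|(z_1+z_2)a_1|\leq2\vartheta|z_1|\sqrt{S_k|a_2|}\leq\vartheta\big(S_k+|z_1|^2|a_2|\big),
\]
so $W_k\geq(1-\vartheta)(S_k+|z_1|^2|a_2|)$.

By~\eqref{eq:lower} and Lemma~\ref{lem:proper}, the function $W$ is positive and proper on $\cC$, and every Laurent polynomial is integrable with respect to the probability measure
\[
\varpi_P=\frac1{\cZ_P}\,t^\lambda e^{-W}\frac{dt}t,\qquad \cZ_P=\int_{\R_{>0}^L}t^\lambda e^{-W}\frac{dt}t .
\]
If $m=1$, then $\cZ_P=\cZ_k(\eps_kz_1)$. If $m=2$, then $|a_1|\leq S_k+|a_2|$, so $\cZ_P$ is holomorphic in $(z_1,z_2)$ in a complex neighbourhood of each admissible pair.

\subsection{Proof of stationarity}
Equation~\eqref{eq:sde}, with $\Lambda$ in place of $\Lambda(z)$, makes sense in the finite-dimensional group that acts on $X$. It defines a diffusion $x_\tau$ on $X$ with generator
\[
\cL=\Lambda+\lambda+\tfrac12\Delta .
\]

\begin{theorem}\label{thm:stationary}
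Let $P$ be admissible. The diffusion $x_\tau$ started in $\cC$ stays in $\cC$, and $\varpi_P$ is stationary for it.
\end{theorem}

\begin{proof}
All $W_i$ are nonnegative on $\cC$. So Lemma~\ref{lem:derivatives} gives
\[
\cL W=-\tfrac12|H|^2-(\lambda,H)+\sum_iW_i\leq\tfrac12|\lambda|^2+W .
\]
Since $W$ is proper, the diffusion on $\cC$ does not explode~\cite[Theorem 3.5]{Kha12}.

For a non-explosive diffusion with smooth coefficients, a probability measure that annihilates $\cL F$ for all $F\in C_c^\infty$ is stationary, by Echeverr\'ia's theorem~\cite[Theorem 4.9.17]{EK86}. We have to show that $\cL^*e^\Psi=0$, where $e^\Psi=t^\lambda e^{-W}$ and the adjoint is taken with respect to $dt/t$.

Put $\eta=-w^{-1}\lambda$. By~\eqref{eq:b} we have $\Psi=-(\eta,A)-W$. Lemma~\ref{lem:derivatives} gives
\[
\Lambda\Psi=(\eta,H)+\tfrac12|H|^2,\qquad \nabla\Psi=H+\eta+\lambda,\qquad \Delta\Psi=-2\sum_iW_i .
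\]
Together with Lemma~\ref{lem:volume}, this yields
\begin{align*}
e^{-\Psi}\cL^*e^\Psi&=-\dv\Lambda-\Lambda\Psi+\tfrac12\Delta\Psi+\tfrac12|\nabla\Psi-\lambda|^2-\tfrac12|\lambda|^2\\
&=-(\eta,H)-\tfrac12|H|^2+\tfrac12|H+\eta|^2-\tfrac12|\lambda|^2=\tfrac12\big(|\eta|^2-|\lambda|^2\big)=0 .\qedhere
\end{align*}
\end{proof}

\subsection{The Furstenberg measure}
Every $z$ with $\eps_kz\notin(-\infty,0]$ is a root of an admissible polynomial. So the following statement describes the Furstenberg measure for all such $z$.

\begin{corollary}\label{cor:furstenberg}
Let $z_1$ be a root of an admissible polynomial $P$. The stationary measure of $g_\tau(z_1)$ on $\PP(V_k)$ is the image of $\varpi_P$ under the map $t\mapsto[\hat u(t)|_{\zeta=z_1}v_k]$. Moreover,
\begin{equation}\label{eq:gammaP}
\gamma_k(z_1)=\omega_k(\lambda)-\frac1{d_k}\re\Big(z_1\frac{\partial}{\partial z_1}\log\cZ_P\Big).
\end{equation}
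\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:stationary}, the equivariance of~\eqref{eq:xi}, and Lemma~\ref{lem:general}.

Take $x_0$ with law $\varpi_P$, independent of $B$, and write $x_\tau=\hat u_\tau\Gamma I$. By equivariance there are $\kappa_\tau\in\C^*$ such that
\[
g_\tau(z_1)\,\hat u_0(z_1)v_k=\kappa_\tau\,\hat u_\tau(z_1)v_k=\kappa_\tau\big(v_k+\hat a_\tau(z_1)f_kv_k+\cdots\big).
\]
The $v_k$-component of~\eqref{eq:sde} gives
\[
\log|\kappa_\tau|=\int_0^\tau\re\hat a_s(z_1)\,ds+\omega_k(\lambda)\tau+\omega_k(B_\tau).
\]
The process $\|\hat u_\tau(z_1)v_k\|$ is stationary. So $\tau^{-1}\log|\kappa_\tau|\to\gamma_k(z_1)$ in probability, by Lemma~\ref{lem:general}. By the ergodic theorem, the time average of $\re\hat a_s(z_1)$ has a limit whose mean is $\int\re\hat a(z_1)\,d\varpi_P$. Hence
\[
\gamma_k(z_1)=\omega_k(\lambda)+\re\int\hat a(z_1)\,d\varpi_P .
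\]
By Lemma~\ref{lem:potential} we have $d_k\hat a(z_1)=z_1\,\partial W/\partial z_1$, which gives~\eqref{eq:gammaP}.
\end{proof}

\section{The Lyapunov spectrum}\label{sec:spectrum}

\subsection{The formula for the exponents}

\begin{theorem}\label{thm:main}
Let $\fg$ be a split real simple Lie algebra, and let $\lambda\in\fa$ and $k\in\{1,\dots,r\}$. The integral~\eqref{eq:Z} has no zeros with $q\neq0$ and $|\arg q|\leq\pi$. For every $z\in\C^*$ we have
\begin{equation}\label{eq:main}
\gamma_k(z)=\omega_k(\lambda)-\frac1{d_k}\re\frac{q\,\cZ_k'(q)}{\cZ_k(q)},\qquad q=\eps_kz,\quad|\arg q|\leq\pi .
\end{equation}
\end{theorem}

\begin{proof}
For $q>0$ this is~\eqref{eq:gammaP} with $m=1$.

Now let $m=2$, and let $z_1,z_2\in\eps_k\R_{>0}$. Then~\eqref{eq:gammaP} computes $\gamma_k(z_1)$ for a second time. All quantities are real, so
\[
\frac\partial{\partial z_1}\log\cZ_P=\frac\partial{\partial z_1}\log\cZ_k(\eps_kz_1).
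\]
The same holds for $z_2$. Therefore there is a constant $c>0$ such that
\begin{equation}\label{eq:factor}
\cZ_P=c\,\cZ_k(\eps_kz_1)\,\cZ_k(\eps_kz_2).
\end{equation}
The set of admissible pairs $(z_1,z_2)$ is connected, and both sides of~\eqref{eq:factor} are holomorphic in a neighbourhood of it. They agree on an open subset of $\R^2$. So they agree in a neighbourhood of every admissible pair.

For $(z_1,z_2)=(z,\bar z)$ with $z\notin\R$ we get $c\,|\cZ_k(q)|^2=\cZ_P>0$. Substituting~\eqref{eq:factor} in~\eqref{eq:gammaP}, we obtain~\eqref{eq:main} for $|\arg q|<\pi$.

It remains to consider $\arg q=\pm\pi$. If $\cZ_k$ had a zero there, the right hand side of~\eqref{eq:main} would be unbounded in the adjacent half-disc. This contradicts the continuity of $\gamma_k$, see Lemma~\ref{lem:general}. Hence there is no such zero, and~\eqref{eq:main} extends to these rays by continuity.
\end{proof}

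\subsection{Explicit form of the integrals}\label{sec:examples}
The proof of Lemma~\ref{lem:bruhat} is a recursion for $R_k=p_\ell$. We list the results in three cases. The coweight $\mu$ is minuscule only in the first one.

For $\mathfrak{sl}_n$ and $k=1$ the word is $(0,n-1,\dots,2)$, and $R_1=1/(t_1\cdots t_{n-1})$. For $n=2$ we have $\eps_1=1$ and $\cZ_1=2q^{\kappa/2}K_\kappa(2\sqrt q)$ with $\kappa=\alpha_1(\lambda)$. So we recover the known formula
\[
\gamma_1(z)=-\re\frac{\sqrt z\,K'_\kappa(2\sqrt z)}{K_\kappa(2\sqrt z)} .
\]

For $\mathfrak{sp}_4$, with $\alpha_1$ short and $k=1$, the word is $(0,1,2,1)$. The phase of~\eqref{eq:Z} is
\[
t_1+2t_2+t_3+2t_4+2q\,\frac{t_2+t_4}{t_1t_2t_3t_4}.
\]

For $G_2$, with $\alpha_1$ long and $k=1$, the word is $(0,1,2,1,2,1)$. The phase is
\[
t_1+t_2+3t_3+t_4+3t_5+t_6+\frac{q\,t_2}{t_1t_4t_5^3}\Big(\frac1{t_6}+\frac{1+3x+3x^2y+x^3y^2}{t_4}\Big),
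\]
where $x=t_5/t_3$ and $y=1+t_4/t_2$.

\subsection{The Dyson singularity}
In rank one and without drift, the exponent vanishes at $z=0$ like an inverse logarithm. The same is true in every type, and the limiting direction of the Lyapunov vector is that of $\rho$.

\begin{corollary}\label{cor:dyson}
Let $\lambda=0$. As $z\to0$ in $\C^*$, we have
\[
\gamma(z)=\frac{2\rho}{\log(1/|z|)}+O\Big(\frac1{\log^2|z|}\Big).
\]
\end{corollary}

\begin{proof}
For $\cox=2$ this follows from the expansion of $K_0$ at the origin. Let $\cox\geq3$. Let $v(s)$ be the measure, with respect to $dt/t$, of the set where $\sum_jd_{i_j}t_j+d_kR_k\leq s$. Then
\[
\cZ_k(q)=q^{1/\cox}\int_0^\infty e^{-sq^{1/\cox}}v(s)\,ds .
\]
For large $s$ this set contains a cube $\max_j|\log t_j|\leq c\log s$ with $c>0$. By Lemma~\ref{lem:proper}, it is contained in a cube of the same form with a larger constant. So $v(s)$ is of exact order $(\log s)^\ell$.

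The function $v$ is the volume of a semialgebraic family of sets. By~\cite{CLR00}, such a volume is a polynomial in globally subanalytic functions of $s$ and their logarithms. These functions have Puiseux expansions at infinity. Hence $v(s)=F(\log s)+O(s^{-\epsilon})$, where $F$ is a polynomial of degree $\ell$ and $0<\epsilon<1$.

It follows that $\cZ_k(q)=\tilde F(\log q)+O(|q|^{\epsilon/\cox})$, with $\tilde F$ a polynomial of degree $\ell$, uniformly in a sector slightly larger than $|\arg q|\leq\pi$. By Cauchy's estimate we may differentiate this expansion in $\log q$. Thus~\eqref{eq:main} gives
\[
\gamma_k(z)=\frac{\ell}{d_k\log(1/|z|)}+O\Big(\frac1{\log^2|z|}\Big).
\]
Finally, $\ell/d_k=(2\rho,\omega_k)$.
\end{proof}

\begin{remark}\label{rem:open}
Theorem~\ref{thm:main} gives all the exponents for all $z\neq0$, but our description of the stationary measures is less complete. Corollary~\ref{cor:furstenberg} does not cover the ray $\eps_kz<0$. It also treats one fundamental representation at a time, so it does not give the joint law on the full flag variety. In view of~\cite{HNY13,LT24}, we expect $\cZ_k$ to be a component of a flat section of the Frenkel--Gross connection of the dual group. We have not proved this, and it is not used above.
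\end{remark}

\end{document}
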